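# The optimal gap of black-box Hamiltonians for the adiabatic simulation of quantum circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Feynman's Hamiltonian stores the output of a circuit of $L$ gates in a ground state with a spectral gap of order $1/L^2$. Under assumptions on the ground state, Ganti and Somma bounded the gap of such constructions by order $1/L$, and by order $1/L^2$ in the frustration-free case. We determine the largest gap available to constructions that use the gates as black boxes. We require only that the ground state reveal one output bit. Suppose that the gates have dimension $N$ and enter through $M$ bounded terms, arranged in a constant number of layers of disjoint terms. The rest of the Hamiltonian is arbitrary. For $L$ at least logarithmic in $M$, the optimal worst-case gap is $(1+M/N)/L^2$ up to a squared logarithm. It is $\Theta(\log^2 M/L^2)$ when $N\ge M$, and $\Theta(M/L^2)$ when $N$ is constant. Thus, for large gates, neither frustration nor polynomial overhead improves the exponent of Feynman's construction. We also prove a $1/L^2$ bound without frustration-freeness for Grover's circuit with a Boolean oracle.

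## I. Introduction

In adiabatic quantum computing, the answer to a problem is stored in a ground state, which is reached by slow evolution. The spectral gap controls how slow the evolution must be and how well the state is protected from thermal excitation. Every quantum circuit can be simulated in this way [1]. We ask how large the gap of such a simulation can be.

The reference point is Feynman's construction [1,2]. Let $U_1,\dots,U_L$ act on a register with basis $|0\rangle,\dots,|N-1\rangle$, and let $|\phi^l\rangle=U_l\cdots U_1|0\rangle$. With a clock register c, set

$$
H_{\rm F}=\sum_{l=1}^L\Big(|l\rangle\langle l|_{\rm c}+|l-1\rangle\langle l-1|_{\rm c}-|l\rangle\langle l-1|_{\rm c}\otimes U_l-|l-1\rangle\langle l|_{\rm c}\otimes U_l^\dagger\Big)+|0\rangle\langle0|_{\rm c}\otimes(1-|0\rangle\langle 0|). \tag{1}
$$

The ground state is the history state $\sum_l|l\rangle_{\rm c}|\phi^l\rangle$, and the gap is $\Theta(1/L^2)$. After $L$ identity gates are appended, a measurement yields the output with constant probability.

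Ganti and Somma [3] studied whether this gap can be enlarged. They assumed that the ground state has constant overlap with a fixed state and with the output, and that the Hamiltonian can be simulated with few oracle calls. A reduction from unstructured search then gave the bound $\tilde O(1/L)$. For frustration-free Hamiltonians they obtained $\tilde O(1/L^2)$.

Later bounds rely on the ground state being a history state. Bausch and Crosson [4] showed that, for tridiagonal clocks, the gap times the smaller endpoint weight is $O(1/L^2)$. For clocks on general graphs, they gave a bound in terms of the norm, the diameter and the smallest ground-state weight. Crosson and Bowen [5] obtained $O(1/L)$ for temporally local history-state Hamiltonians. González-Guillén and Cubitt [6] treated generalized history states of local Hamiltonians, with bounds inversely linear in the number of qudits or gates.

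These results leave three ways in which one might beat $1/L^2$. The Hamiltonian could be frustrated. Its ground state could have another form, as in the constructions based on teleportation [7] or tensor networks [8]. Finally, it could contain many terms acting in parallel, so that its norm grows with the size of the system.

We settle all three for constructions that use the gates as black boxes. Let $M$ be the number of gate-dependent terms, and suppose that they form a constant number of layers of disjoint terms. We place no restriction on the strength or locality of the gate-independent part. For constant output bias, the optimal gap is as follows (Sec. III).

| Gate dimension | Optimal worst-case gap |
|---|---|
| $N\ge M$ | $\Theta(\log^2 (2M)/L^2)$ |
| $N=O(1)$ | $\Theta(M/L^2)$ |
| any $N$ | $(1+M/N)/L^2$, up to a factor $\log^2(2\min\{M,N\})$ |

The case $M=O(1)$ improves the $1/L$ bound of Ref. [3] to $1/L^2$. It needs no overlap with a fixed state and has no logarithmic loss. The first row is much stronger, because the Hamiltonian is not divided by its norm. In particular, for gates on at least $\log_2M$ qubits, a constant gap requires $M$ to be exponential in $L$.

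The proof does not use search. We rotate the gates of a random circuit and compare two estimates of how fast the ground state moves. The upper estimate is the perturbative sum rule that Chiang, Xu and Somma used to bound adiabatic path lengths [9]; see Ref. [10] for the version with several low levels. The lower estimate follows the pattern of the Bogoliubov inequality in the Mermin–Wagner theorem [11]. Together they give a discrete Hardy inequality along the circuit, to which we apply an exponential weight in the manner of Agmon [12].

The matching constructions use a biased clock [13] and the optimal universal cloner [14]. Mizel had earlier pointed to no-cloning as a constraint on ground-state computation [15].

## II. Rotations of a random circuit

In this section, $H$ is any finite-dimensional Hamiltonian that depends smoothly on the gates. We suppose that its $m$ lowest eigenvalues are separated from the others by at least $\Delta>0$ for every circuit. The case $m=1$ is that of a unique ground state.

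Let $P$ project on these $m$ levels and set $\rho=P/m$. We regard $\Psi=P/\sqrt m$ as a unit vector for the Hilbert–Schmidt inner product, with operators acting by left multiplication. Then $\Psi$ depends smoothly on the gates, and $\langle A\rangle:=\langle\Psi|A|\Psi\rangle={\rm tr}(A\rho)$.

Write $G_{ra}=|r\rangle\langle a|-|a\rangle\langle r|$. Our random circuit is

$$
U_l=V_lV_{l-1}^T,\qquad V_0=1,\qquad V_L=e^{\theta G_{10}},
$$

where $V_1,\dots,V_{L-1}$ are independent and Haar distributed on $SO(N)$, and $\theta$ is uniform in $[0,2\pi)$. The output is $\cos\theta\,|0\rangle+\sin\theta\,|1\rangle$. We denote the average over this circuit by $\mathbb E$.

Given a generator $G=G_{ra}$ and real numbers $f_0=0,f_1,\dots,f_L$, consider the flow

$$
V_l\;\to\;V_l\,e^{tf_lG}. \tag{2}
$$

We use two kinds of flow:

- An *interior flow* has $f_L=0$ and leaves the output unchanged.
- An *output flow* has $G=G_{10}$ and $f_L=1$, so that $\theta\to\theta+t$.

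Primes denote derivatives in $t$ at $t=0$. Both kinds preserve the distribution of the circuit, so $\mathbb E\,y'=0$ for every smooth function $y$ of the circuit.

**Lemma 1.** For either kind of flow,

$$
\Delta\;\mathbb E\|\Psi'\|^2\le\mathbb E\langle H''\rangle. \tag{3}
$$

**Proof.** Order the eigenvalues $E_i$ increasingly. Perturbation theory gives

$$
{\rm tr}(H''P)-({\rm tr}\,HP)''=2\sum_{i\le m<k}\frac{|H'_{ki}|^2}{E_k-E_i}\ge 2\Delta\sum_{i\le m<k}\frac{|H'_{ki}|^2}{(E_k-E_i)^2}=\Delta\|P'\|_2^2 .
$$

Divide by $m$ and average. The total derivative drops out. ∎

We say that $H$ has *bias* $\epsilon>0$ if there are a gate-independent operator $0\le F\le1$ and a number $q_0$ such that, up to phases,

$$
|\phi^L\rangle=|0\rangle\ \Rightarrow\ \langle F\rangle\le q_0,\qquad\quad |\phi^L\rangle=|1\rangle\ \Rightarrow\ \langle F\rangle\ge q_0+\epsilon. \tag{4}
$$

For example, Eq. (4) holds if a fixed measurement returns the output state with probability at least $\epsilon$ and otherwise reports failure.

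**Lemma 2.** If $H$ has bias $\epsilon$, every output flow satisfies

$$
\mathbb E\|\Psi'\|^2\ge 4\epsilon^2/\pi^2. \tag{5}
$$

**Proof.** Let $q(\theta)=\mathbb E[\langle F\rangle\mid\theta]$. By Eq. (4), $q\le q_0$ at $\theta=0,\pi$, and $q\ge q_0+\epsilon$ at $\theta=\pi/2,3\pi/2$. The mean of $|dq/d\theta|$ is therefore at least $2\epsilon/\pi$.

The flow carries the conditional distribution at $\theta$ to that at $\theta+t$, so $dq/d\theta=\mathbb E[\langle F\rangle'\mid\theta]$. Moreover,

$$
|\langle F\rangle'|=2\,|{\rm Re}\langle\Psi'|(F-\tfrac12)\Psi\rangle|\le\|\Psi'\|.
$$

The Cauchy–Schwarz inequality finishes the proof. ∎

## III. Gap bounds

We first specify access to the gates. A *port* consists of a label register and an $N$-dimensional register. A *call* applies to a port the unitary

$$
O=\sum_s|s\rangle\langle s|\otimes U_s .
$$

The labels are $(l,+)$, $(l,-)$ and "idle", with $U_s=U_l$, $U_l^\dagger$ and $1$, respectively. Thus one call can address all gates in superposition.

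We make three assumptions.

**Assumption 1** (black-box form). The Hamiltonian is

$$
H=H_0+\sum_{c=1}^{\chi}B_c^\dagger\Big[\sum_{j\in c}(W_j+W_j^\dagger)\Big]B_c . \tag{6}
$$

Here $H_0$ is any gate-independent Hamiltonian, and each $B_c$ is a gate-independent isometry into a tensor-product space. Each $W_j$ is a circuit made of gate-independent unitaries and $d$ calls. Within each nonempty *layer* $c$, the $W_j$ act on different tensor factors. The total number of terms $j$ is $M$.

A term $T+T^\dagger$ has this form whenever $T$ is a product of at most $d$ calls and gate-independent contractions. One dilates the contractions to unitaries and includes the ancillas in $B_c$.

**Assumption 2** (gap). For some fixed $m$ and every circuit, the $m$ lowest eigenvalues are separated from the others by at least $\Delta$.

**Assumption 3** (readout). The Hamiltonian has bias $\epsilon$ in the sense of Eq. (4).

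**Theorem 1.** Under Assumptions 1–3, the following bounds hold for every $N\ge2$.

(a) For every $L$,
$$
\Delta\le\frac{\pi^2d^2M}{\epsilon^2L^2}.
$$

(b) Let $\chi_*=\chi+M/N$ and $\ell=\ln[5M/(\chi_*\epsilon^2)]$. If $L\ge96\,d\,\ell$, then
$$
\Delta\le 2^{14}\,\frac{d^2}{L^2}\Big(\chi_*\,\ell^2+\frac{M}{N\epsilon^2}\Big).
$$

The idea for (b) is that a gap makes the ground state unlikely to present the running state of the computation to the gates in the middle of the circuit. Those gates can then be rotated so as to change the output while barely moving the ground state.

**Proof.** Using swaps, we may assume that all calls in $W_j$ act on one port, which we name $j$.

For $s=(l,+)$, put ${\rm in}(s)=l-1$ and ${\rm out}(s)=l$. Exchange these values for $s=(l,-)$, and set both to $0$ for the idle label. Then $U_s=V_{{\rm out}(s)}V_{{\rm in}(s)}^T$. A sequence $f_l$ is regarded as a function on labels through $f(s)=f_{{\rm in}(s)}$.

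For a real function $g$ on labels and a matrix $A$, define the port operator

$$
D(g,A)=\sum_sg(s)\,|s\rangle\langle s|\otimes V_{{\rm in}(s)}AV_{{\rm in}(s)}^T .
$$

Under the flow (2),

$$
O\to Oe^{t\Lambda},\qquad \Lambda=D(w,G),\qquad w(s)=f_{{\rm out}(s)}-f_{{\rm in}(s)}. \tag{7}
$$

Let $X$ exchange the labels $(l,+)$ and $(l,-)$. Since $O^\dagger=XOX$, the adjoint $W_j^-:=W_j^\dagger$ is a circuit with $d$ calls, as is $W_j^+:=W_j$. Write $W^{<i}$ for the part of a circuit that precedes its $i$th call.

A *snapshot* is a triple $\tau=(c,\sigma,i)$ with $\sigma=\pm$ and $1\le i\le d$. Its state is

$$
\Psi^\tau=\Big[\bigotimes_{j\in c}(W_j^\sigma)^{<i}\Big]B_c\Psi .
$$

We write $\langle\cdot\rangle_\tau$ for expectations in this state, and $j\in\tau$ for $j\in c$. There are $2dM$ pairs $(\tau,j)$. Appendix A shows that

$$
\langle H''\rangle\le2d\sum_\tau\sum_{j\in\tau}\langle D_j(w^2,-G^2)\rangle_\tau . \tag{8}
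$$

*Part (a).* Use the output flow $f_l=l/L$. Then $w^2\le1/L^2$ and $-G^2\le1$, so the right side of Eq. (8) is at most $4d^2M/L^2$. Equations (3) and (5) give (a).

Part (a) implies (b) for $N\le3$. From now on, let $N\ge4$ and $N'=N-2\ge N/2$.

*Occupations.* Split the layers so that each contains at most $N'$ terms. Their number becomes $\chi'\le\chi+M/N'\le2\chi_*$.

Fix $a\in\{0,1\}$ and put $Q=\sum_{r=2}^{N-1}|r\rangle\langle r|$. Define

$$
n_\tau[g]=\mathbb E\sum_{j\in\tau}\langle D_j(g,|a\rangle\langle a|)\rangle_\tau,\qquad
b_\tau[g]=\frac1{N'}\,\mathbb E\sum_{j\in\tau}\langle D_j(g,Q)\rangle_\tau,\qquad \nu_\tau=n_\tau+b_\tau .
$$

Thus $n_\tau$ counts the ports that hold $V_l|a\rangle$ at circuit time $l$, while $b_\tau$ is the mean count for one of the other $N'$ directions. Omitting the index $\tau$ means summing over snapshots. These functionals are positive, and

$$
\nu[1]\le2dM,\qquad b[1]\le2dM/N'. \tag{9}
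$$

Let $\mathbb E_r$ denote $\mathbb E$ together with the uniform average over $r\in\{2,\dots,N-1\}$. The bound on the size of a layer gives the following estimate, also proved in Appendix A:

$$
\mathbb E_r\Big\|\sum_{j\in\tau}D_j\big(g,|r\rangle\langle a|\pm|a\rangle\langle r|\big)\Psi^\tau\Big\|^2\le6\,\nu_\tau[g^2]. \tag{10}
$$

*A Hardy inequality.* Fix a sequence with $f_0=f_L=0$ and use the interior flows with $G=G_{ra}$. Set

$$
I=\mathbb E_r\|\Psi'\|^2,\qquad I_\tau=\mathbb E_r\|(\Psi^\tau)'\|^2 .
$$

Since $-G_{ra}^2=|a\rangle\langle a|+|r\rangle\langle r|$, Eqs. (3) and (8) give

$$
\Delta I\le2d\,\nu[w^2]. \tag{11}
$$

By Eq. (7), the derivative of $\Psi^{(c,\sigma,i)}$ is the sum of an isometric image of $\Psi'$ and, for each $i'<i$, a unitary image of $\sum_j\Lambda_j\Psi^{(c,\sigma,i')}$. Equation (10) therefore implies

$$
I_{(c,\sigma,i)}\le2I+12d\sum_{i'<i}\nu_{(c,\sigma,i')}[w^2].
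$$

Summing over the $2d\chi'$ snapshots and using Eq. (11),

$$
\sum_\tau I_\tau\le\Big(\frac{8\chi'd^2}{\Delta}+12d^2\Big)\nu[w^2]. \tag{12}
$$

To bound $I_\tau$ from below, consider the circuit-dependent observable

$$
Z=\sum_{j\in\tau}D_j(f,|r\rangle\langle a|+|a\rangle\langle r|).
$$

Differentiating the matrices $V_l$ in its definition gives

$$
Z'=2\sum_{j\in\tau}D_j(f^2,|r\rangle\langle r|-|a\rangle\langle a|).
$$

The average of $(\langle Z\rangle_\tau)'$ vanishes. By Cauchy–Schwarz and Eq. (10),

$$
n_\tau[f^2]-b_\tau[f^2]=\mathbb E_r\,{\rm Re}\langle(\Psi^\tau)'|Z\Psi^\tau\rangle\le\sqrt{6I_\tau\,\nu_\tau[f^2]}\le\tfrac12\nu_\tau[f^2]+3I_\tau .
$$

Rearranging gives $\nu_\tau[f^2]\le4b_\tau[f^2]+6I_\tau$. With Eq. (12), we obtain

$$
\nu[f^2]\le4\,b[f^2]+\Gamma\,\nu[w^2],\qquad \Gamma=\frac{48\chi'd^2}{\Delta}+72d^2, \tag{13}
$$

for every sequence with $f_0=f_L=0$.

*Decay toward the middle of the circuit.* Since $\chi\le M$, we have $\ell>1$. Put

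$$
l_0=\lfloor L/3\rfloor\ge L/4,\qquad \kappa=\frac{\ell}{2l_0}\le\frac{2\ell}L\le\frac1{48d}.
$$

We may suppose that $\Delta\ge12288\,\chi_*d^2\ell^2/L^2$, because otherwise (b) already holds. Each of the two parts of $\Gamma$ then contributes at most $1/2$ to $16\kappa^2\Gamma$, so $16\kappa^2\Gamma\le1$.

Define

$$
\varphi_l=e^{-\kappa\,{\rm dist}(l,[l_0,L-l_0])},\qquad \eta=\varphi_0=\varphi_L=e^{-\ell/2},\qquad f_l=\varphi_l-\eta .
$$

Then $0\le f\le1$, and

$$
w^2\le(e^\kappa-1)^2\varphi^2\le8\kappa^2(f^2+\eta^2).
$$

Substitution in Eq. (13) gives $\nu[f^2]\le8b[1]+\eta^2\nu[1]$. Using $\varphi^2\le2f^2+2\eta^2$ and Eq. (9),

$$
n[\varphi^2]\le16\,b[1]+4\eta^2\nu[1]\le8dM\Big(\frac8N+\eta^2\Big). \tag{14}
$$

This holds for both $a=0$ and $a=1$.

*Part (b).* Now use the output flow whose sequence is $0$ for $l\le l_0$, is $1$ for $l\ge L-l_0$, and is linear in between. Its increments satisfy $w^2\le9\varphi^2/L^2$. Equations (3), (5), (8) and (14) yield

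$$
\frac{4\epsilon^2}{\pi^2}\,\Delta\le\frac{288\,d^2M}{L^2}\Big(\frac8N+\eta^2\Big).
$$

Since $\eta^2=\chi_*\epsilon^2/(5M)$,

$$
\Delta\le\frac{72\pi^2d^2}{L^2}\Big(\frac{8M}{N\epsilon^2}+\frac{\chi_*}5\Big),
$$

which implies (b). ∎

Both contributions to the bound can be realized. The constructions are in Appendix B.

**Theorem 2.** Let $d$ divide $L$, and let $N\ge2$ and $\epsilon\le1/8$. There are Hamiltonians satisfying Assumptions 1–3, with unique ground states and gate-independent spectra, in each of the following cases.

(a) $M=\chi k$ for an integer $k$ with $\ln(k/4\epsilon)\le2L/d$, and
$$
\Delta\ge\frac{\chi d^2\ln^2(k/4\epsilon)}{16L^2}.
$$

(b) $M$ is even, $\chi=2$, and
$$
\Delta\ge\frac{d^2M}{170\,NL^2}.
$$

If $N\ge M/(\chi\epsilon^2)$ and $L\ge96d\ell$, Theorems 1(b) and 2(a) agree up to a universal constant. Their agreement is simultaneous in $L$, $M$, $\chi$, $d$ and $\epsilon$.

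In general $\ell\le\ln(5\min\{M,N\}/\epsilon^2)$, which gives the table in Sec. I.

**Corollary.** Fix $d\ge1$, $\chi\ge2$ and $\epsilon\le1/8$. Let $\Delta^*$ be the optimal gap with at most $M$ terms and $\chi$ layers. Suppose that $L\ge C\log(2\min\{M,N\})$ for a suitable constant $C$. Then

$$
\Omega\Big(\frac{1+M/N}{L^2}\Big)\le\Delta^*\le O\Big(\frac{(1+M/N)\log^2(2\min\{M,N\})}{L^2}\Big).
$$

In particular, $\Delta^*=\Theta(M/L^2)$ for constant $N$. For $N\ge M$, we have $\Delta^*=\Theta(\log^2(2M)/L^2)$.

Theorem 1 uses continuously variable gates. The exponent $2$ also holds for the discrete oracle used in Ref. [3], provided that several items may be marked.

For $x\in\{0,1\}^K$, let $O_x|i\rangle=(-1)^{x_i}|i\rangle$. Define $\alpha_x\in[0,\pi/2]$ by $\sin^2\alpha_x=|x|/K$. Grover's circuit with $L$ iterations, followed by a check of the item found, accepts with probability $p(x)=\sin^2[(2L+1)\alpha_x]$ [16].

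**Theorem 3.** Let $H_x=H_0+A_x$, where $A_x$ is a Hermitian polynomial of degree at most $d\geq1$ in the bits of $x$, with $\|A_x\|\le J$ for all $x$. Suppose that every $H_x$ has a unique ground state $\psi_x$ and gap at least $\Delta$. Suppose also that a fixed operator $0\le F\le1$ and a number $0\le q_0\le1-\epsilon$ satisfy

$$
p(x)\le\tfrac14\ \Rightarrow\ \langle\psi_x|F|\psi_x\rangle\le q_0,\qquad\quad p(x)\ge\tfrac34\ \Rightarrow\ \langle\psi_x|F|\psi_x\rangle\ge q_0+\epsilon .
$$

If $K\ge10^6L^{10}/\epsilon^2$, then

$$
\Delta\le\frac{\pi^2d^2J}{\epsilon^2L^2}.
$$

The proof is in Appendix C. An oracle on $O(\log(L/\epsilon))$ qubits is enough. For constant $d$, $J$ and $\epsilon$, the padded Feynman Hamiltonian attains this order.

## IV. Discussion: Validity of the assumptions and implications

The Hamiltonian (1) satisfies Assumption 1 with $M=\chi=d=1$. Its gate-dependent part is $T+T^\dagger$ with $T=-\sum_l|l\rangle\langle l-1|_{\rm c}\otimes U_l$. The same is true after bounded reweighting of the hopping terms and the addition of arbitrary gate-independent terms. The examples for which Ref. [3] verifies its simulation assumption have the form $O_X\otimes P_{\rm c}+H_{\rm s-c}$, which is the case $d=J=1$ of Theorem 3.

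Local Hamiltonians with many terms are also covered. If each gate-dependent term acts on $O(1)$ sites, and each site belongs to $O(1)$ such terms, a greedy coloring gives $\chi=O(1)$. The gates in our proof are real, so allowing calls to $\bar U_l$ and $U_l^T$ would not change the bounds.

For constant $N$, a term that is a bounded-degree polynomial in the entries of one gate and their conjugates, with bounded coefficients, is a sum of $O(1)$ terms of our form. This brings in the one-dimensional construction [17] and Mizel's construction [7], which Ref. [3] could not treat. It also includes the space-time [18] and tensor-network [8] constructions.

In each case, vary $L$ single-qubit gates along one wire and keep all other gates fixed. Then $M=O(L)$, and Theorem 1(a) gives $\Delta=O(1/(\epsilon^2L))$. No choice of gate-independent terms gives these constructions both a constant gap and a constant bias for arbitrary gates.

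Restricting $H$ to a gate-independent subspace preserves the form (6). Our bounds therefore apply to the gap within any gate-independent symmetry sector. When the legal clock configurations form a line, the restriction has $M=1$, and the bound becomes $O(1/L^2)$.

The change of hard instance from Ref. [3] is necessary. For a single marked item $X$ among $K$, let $|{+}\rangle$ be the uniform superposition. The Hamiltonian $-|{+}\rangle\langle{+}|-|X\rangle\langle X|$ has gap $2/\sqrt K$, and its ground state has constant overlap with both $|{+}\rangle$ and $|X\rangle$ (compare Ref. [19]). This gap is of order $1/L$ for the corresponding Grover circuit. Our bounds instead concern the worst circuit in a family. For constructions with gate-independent spectra, they hold for every circuit.

Some restriction on the dependence on the gates is also necessary. The operator square root of $H_{\rm F}$ has the same ground state and a gap of order $1/L$. Reference [3] expresses its restriction through simulation cost, and we do not claim to cover every Hamiltonian allowed by that formulation. Likewise, the history-state bounds [4–6] concern a different class, since they restrict the ground state rather than the dependence on the gates.

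Our results do not apply to states in the middle of the spectrum, where a gap of order $1/L$ is available [20]. They also do not apply to gaps within gate-dependent invariant subspaces, or to constructions that read the description of a gate, for example to compile it fault-tolerantly. Within the model, two questions remain: the logarithmic factor when $1\ll N\ll M$, and the optimal dependence on $\epsilon$ for small gates.

## Appendix A: Two estimates for parallel calls

**Proof of Eq. (8).** Fix a term $W=W_j$ in layer $c$, and let $\Phi=B_c\Psi$. Put $\Lambda_{(i)}=(W^{<i})^\dagger\Lambda W^{<i}$. Equation (7) gives $W(t)=We^{t\Lambda_{(d)}}\cdots e^{t\Lambda_{(1)}}$, and hence

$$
W''=W\Big(\sum_i\Lambda_{(i)}^2+2\sum_{i>i'}\Lambda_{(i)}\Lambda_{(i')}\Big).
$$

Set $x_i=\|\Lambda_{(i)}W^\dagger\Phi\|$ and $y_i=\|\Lambda_{(i)}\Phi\|$. Since $\Lambda$ is anti-Hermitian,

$$
|\langle\Phi|W''|\Phi\rangle|\le2\Big(\sum_ix_i\Big)\Big(\sum_iy_i\Big)\le d\sum_i(x_i^2+y_i^2). \tag{A1}
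$$

The other terms in the layer act on different factors, so $y_i=\|\Lambda_j\Psi^{(c,+,i)}\|$.

For $x_i$, write $W=W^{>i}OW^{<i}$. Differentiating $O(t)^\dagger=XO(t)X$ gives $-\Lambda O^\dagger=XO\Lambda X$. Therefore

$$
x_i=\|\Lambda O^\dagger(W^{>i})^\dagger\Phi\|=\|\Lambda X(W^{>i})^\dagger\Phi\|=\|\Lambda_j\Psi^{(c,-,d+1-i)}\| .
$$

The last step uses that $X(W^{>i})^\dagger$ is the part of $W^\dagger$ preceding its call number $d+1-i$.

Finally, $\Lambda^\dagger\Lambda=D(w^2,-G^2)$. Summing twice the bound (A1) over all terms proves Eq. (8). ∎

**Proof of Eq. (10).** Fix the circuit and a snapshot with $k\le N'$ ports. On every port, change basis by $\sum_s|s\rangle\langle s|\otimes V_{{\rm in}(s)}$, and call the resulting state $\Phi$.

The operator in Eq. (10) becomes $A_r\pm A_r^\dagger$, where $A_r=\sum_jg_j|r\rangle\langle a|_j$ and $g_j$ acts only on label $j$. Put $\Pi_j=|a\rangle\langle a|_j$ and

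$$
S_{jj'}=\sum_{r\ge2}|a\rangle\langle r|_j\otimes|r\rangle\langle a|_{j'}\qquad(j\ne j').
$$

Direct multiplication gives

$$
\sum_{r\ge2}(A_r^\dagger A_r+A_rA_r^\dagger)=\sum_jg_j^2(N'\Pi_j+Q_j)+2\sum_{j\ne j'}g_jg_{j'}S_{jj'} .
$$

Each $S_{jj'}$ has norm one, commutes with the label operators, and satisfies $S_{jj'}=\Pi_jS_{jj'}\Pi_{j'}$. With $y_j=\|g_j\Pi_j\Phi\|$, the expectation of the last term is therefore at most

$$
2\sum_{j\ne j'}y_jy_{j'}\le2(k-1)\sum_jy_j^2\le2N'\sum_jy_j^2 .
$$

Divide by $N'$ and average over circuits. Since $\|(A_r\pm A_r^\dagger)\Phi\|^2\le2\|A_r\Phi\|^2+2\|A_r^\dagger\Phi\|^2$, the left side of Eq. (10) is at most $2(3n_\tau+b_\tau)[g^2]\le6\nu_\tau[g^2]$. ∎

## Appendix B: Hamiltonians that attain the bounds

Both constructions start from the known biased clock [13]; its gap bound also appears in Ref. [21]. We include the short argument.

Group the gates into $L'=L/d$ blocks $\tilde U_1,\dots,\tilde U_{L'}$, and append $L'$ identity blocks. For $0<z<1$, let

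$$
S=\sum_{e=1}^{2L'}|e\rangle\langle e-1|_{\rm c}\otimes\tilde U_e,\qquad h=(1-zS)^\dagger(1-zS)-|0\rangle\langle0|_{\rm c}\otimes|0\rangle\langle0| .
$$

The operator $S^\dagger S$ is gate-independent. The gate-dependent part of $h$ is therefore $-z(S+S^\dagger)$, a single term with $d$ calls. Conjugation by the clock-controlled partial products of the gates shows that the spectrum is gate-independent.

The operator $h$ is positive semidefinite and annihilates $\sum_ez^e|e\rangle_{\rm c}\otimes\tilde U_e\cdots\tilde U_1|0\rangle$. It is a rank-one perturbation of $(1-zS)^\dagger(1-zS)\ge(1-z)^2$. Thus its ground state is unique and its gap is at least $(1-z)^2$.

A measurement of the clock finds $e\ge L'$, and so yields the output, with probability

$$
\frac{\sum_{e=L'}^{2L'}z^{2e}}{\sum_{e=0}^{2L'}z^{2e}}\ge\frac{z^{2L'}}2. \tag{B1}
$$

**Proof of Theorem 2(a).** Take $k$ independent copies of $h$ and multiply their sum by $\chi$. This gives $\chi$ layers of $k$ terms.

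Choose $z=e^{-\kappa}$ with $\kappa=\ln(k/4\epsilon)/(2L')\le1$. By Eq. (B1), at least one copy yields the output with probability at least $1-e^{-2\epsilon}\ge\epsilon$. The gap is at least $\chi(1-z)^2\ge\chi\kappa^2/4$. ∎

**Proof of Theorem 2(b).** The optimal universal cloner [14] is a channel from one system of dimension $D$ to $k$ such systems. Each output has the marginal

$$
\varrho\mapsto\lambda\varrho+(1-\lambda)\frac{1}{D},\qquad \lambda=\frac{k+D}{k(D+1)} .
$$

Consequently, its Stinespring isometry $B$ satisfies

$$
B^\dagger\Big(\sum_{j=1}^kY_j\Big)B=\gamma\,Y,\qquad\gamma=\frac{k+D}{D+1}, \tag{B2}
$$

for every traceless $Y$. Take $D=2N$ and $k=M/2$, so that $\gamma\ge M/(5N)$.

Split $S+S^\dagger$ into its odd and even edges. For either parity, the edges pair up all clock states but one. On the $2N$-dimensional sector of edge $e$, the operator is $Y^{(e)}=|1\rangle\langle0|\otimes\tilde U_e+{\rm h.c.}$, which is traceless.

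Define an isometry on that sector by $|v\rangle\mapsto|e\rangle^{\otimes k}\otimes B|v\rangle$. Embed the unpaired sector in the same way with a blank value of $e$. Let term $j$ act on copy $j$ as

$$
-z\sum_e|e\rangle\langle e|\otimes Y^{(e)},
$$

vanishing on the blank value. These $k$ terms act on different factors, and each uses $d$ calls.

By Eq. (B2), the two layers sum to $-\gamma z(S+S^\dagger)$. With the appropriate $H_0$, the total Hamiltonian is $\gamma h$. Choose $z^{2L'}=1/2$. The bias is at least $1/4$ by Eq. (B1), and

$$
\Delta\ge\gamma\,\frac{(\ln2)^2}{16L'^2}\ge\frac{d^2M}{170NL^2}.\qquad∎
$$

## Appendix C: Grover's circuit with many marked items

We prove Theorem 3 by placing the oracle in superposition, as in the quantum adversary method [22], and rotating that superposition.

Suppose for contradiction that $\Delta>\pi^2d^2J/(\epsilon^2L^2)$. Shift $H_0$ so that its ground energy is zero. The ground energies $E_x$ of $H_x$ then lie in $[-J,J]$.

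Introduce an oracle register of $K$ qubits and the operators

$$
\mathbf H=\sum_x|x\rangle\langle x|\otimes H_x,\qquad \mathbf E=\sum_xE_x|x\rangle\langle x|,\qquad \mathbf P=\sum_x|x\rangle\langle x|\otimes|\psi_x\rangle\langle\psi_x| .
$$

They satisfy $\mathbf H\ge\mathbf E+\Delta(1-\mathbf P)$.

Put $T=2L+1$, $\delta=\pi/(2T)$ and $|\alpha\rangle=\cos\alpha|0\rangle+\sin\alpha|1\rangle$. For $k\in\mathbb Z_{2T}$, define

$$
\mathbf N_k=\sum_{i=1}^K\big(1-|k\delta\rangle\langle k\delta|_i\big).
$$

Let $R(t)$ rotate every oracle qubit by $|\alpha\rangle\mapsto|\alpha+t\rangle$. Then $R(\pm\delta)\mathbf N_kR(\pm\delta)^\dagger=\mathbf N_{k\pm1}$. Set

$$
\beta=\sqrt{2d^2JK/\Delta},\qquad \lambda=\frac{\Delta\epsilon^2}{8\beta}.
$$

Let $g_k$ be a normalized ground state of $\mathbf E+\lambda\mathbf N_k$ on the oracle register, with energy $e_k$. The trial state $|k\delta\rangle^{\otimes K}$ gives $e_k\le J$, so $\langle g_k|\mathbf N_k|g_k\rangle\le2J/\lambda$. Define

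$$
\Psi_k=\sum_xg_k(x)\,|x\rangle|\psi_x\rangle|\bar\psi_x\rangle .
$$

The last factor is a spectator that removes the phase ambiguity of $\psi_x$.

*Cost of attaching the ground states.* Let $x^i$ be $x$ with bit $i$ flipped, and set

$$
\iota(x,i)=1-|\langle\psi_x|\psi_{x^i}\rangle|^2,\qquad u(x,i)=|\langle\psi_x|(A_{x^i}-A_x)|\psi_x\rangle| .
$$

Use each of $\psi_x,\psi_{x^i}$ as a trial state for the other Hamiltonian and add the two inequalities. This gives

$$
2\Delta\,\iota(x,i)\le u(x,i)+u(x^i,i). \tag{C1}
$$

We also have $\sum_iu(x,i)\le4d^2J$, by the following standard argument (see Ref. [23]). In $\pm1$ variables, $y\mapsto\langle\psi_x|A_y|\psi_x\rangle$ is a multilinear polynomial bounded by $J$ on the solid cube. Starting at $y=x$, multiply the coordinates in a set $S$ by $t\in[-1,1]$. Markov's inequality bounds the derivative at $t=1$ by $d^2J$. This derivative is half the sum, over $i\in S$, of the decrease caused by flipping bit $i$. Apply this separately to the positive and negative differences.

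The off-diagonal entries of $\mathbf N_k$ have modulus at most $1/2$. Using $\iota\le\sqrt\iota$, Eq. (C1) and Cauchy–Schwarz,

$$
\big|\langle\Psi_k|\mathbf N_k|\Psi_k\rangle-\langle g_k|\mathbf N_k|g_k\rangle\big|
\le\sum_{x,i}|g_k(x)g_k(x^i)|\sqrt{\frac{u(x,i)}{2\Delta}}\le\beta .
$$

It follows that

$$
\langle\Psi_k|\mathbf H+\lambda\mathbf N_k|\Psi_k\rangle\le e_k+\lambda\beta,\qquad \langle\Psi_k|\mathbf N_k|\Psi_k\rangle\le\nu_0:=\frac{2J}\lambda+\beta. \tag{C2}
$$

*The rotated states have little excited weight.* Let $\Psi_k^\pm=R(\pm\delta)\Psi_k$ and $y_k^\pm=\|(1-\mathbf P)\Psi_k^\pm\|^2$.

The expectation of $\mathbf H-H_0$ in $R(t)\Psi_k$ is a trigonometric polynomial of degree at most $2d$, bounded by $J$. Bernstein's inequality bounds its second derivative by $4d^2J$. Since $H_0$ commutes with $R(t)$, Eq. (C2) gives

$$
\frac12\sum_\pm\big(e_{k\pm1}+\Delta y_k^\pm\big)\le\frac12\sum_\pm\langle\Psi_k^\pm|\mathbf H+\lambda\mathbf N_{k\pm1}|\Psi_k^\pm\rangle\le e_k+\lambda\beta+2d^2J\delta^2 .
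$$

Average over $k\in\mathbb Z_{2T}$. The energies $e_k$ cancel, and the mean $\bar y$ of the $y_k^\pm$ satisfies

$$
\Delta\,\bar y\le\frac{\Delta\epsilon^2}8+2d^2J\delta^2. \tag{C3}
$$

*The penalty fixes the answer.* Let $\Phi=\sum_x|x\rangle\Phi_x$ be any unit vector. For neighboring strings of weights $w$ and $w+1$, use

$$
2\|\Phi_x\|\|\Phi_{x^i}\|\le\sqrt{\tfrac{w+1}{K-w}}\,\|\Phi_x\|^2+\sqrt{\tfrac{K-w}{w+1}}\,\|\Phi_{x^i}\|^2 .
$$

Summing over such pairs, with $\sigma^x_i$ the bit flip on oracle qubit $i$, gives

$$
\Big|\langle\Phi|\sum_i\sigma^x_i|\Phi\rangle\Big|\le2\sum_x\|\Phi_x\|^2\sqrt{|x|(K-|x|)}+2\sqrt K .
$$

Let $\bar\alpha_k\in[0,\pi/2]$ satisfy $\sin^2\bar\alpha_k=\sin^2(k\delta)$. It is a multiple of $\delta$ with the same parity as $k$. Expanding $\mathbf N_k$ and using the preceding bound,

$$
\langle\Phi|\mathbf N_k|\Phi\rangle\ge K\sum_x\|\Phi_x\|^2\sin^2(\alpha_x-\bar\alpha_k)-\sqrt K. \tag{C4}
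$$

If $|\alpha_x-\bar\alpha_k|\le\delta/3$, then $p(x)\le1/4$ for even $k$ and $p(x)\ge3/4$ for odd $k$. For all other $x$, we have $\sin^2(\alpha_x-\bar\alpha_k)\ge1/(9T^2)$. If $\langle\Phi|\mathbf N_k|\Phi\rangle\le\nu_0$, Eq. (C4) bounds the total weight of these other strings by

$$
\xi=9T^2(\nu_0+\sqrt K)/K .
$$

Our supposition on $\Delta$ gives $\beta\le\epsilon L\sqrt K/2$ and $\nu_0\le3L^2\beta$. Hence $\xi\le203L^5/\sqrt K\le\epsilon/4$. For every such $\Phi$, the quantity

$$
\bar F(\Phi)=\sum_x\|\Phi_x\|^2\langle\psi_x|F|\psi_x\rangle
$$

is therefore at most $q_0+\epsilon/4$ when $k$ is even, and at least $q_0+3\epsilon/4$ when $k$ is odd.

*Conclusion.* The last statement applies to $\Psi_k$ with index $k$, and to $\Psi_k^\pm$ with index $k\pm1$. Thus

$$
|\bar F(\Psi_k^\pm)-\bar F(\Psi_k)|\ge\epsilon/2 .
$$

The rotation acts only on the oracle register, so

$$
\langle\Psi_k^\pm|F|\Psi_k^\pm\rangle=\langle\Psi_k|F|\Psi_k\rangle=\bar F(\Psi_k).
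$$

A state with fidelity $1-y$ to a pure state is within trace distance $\sqrt y$ of it. Applying this for each $x$ and using concavity gives

$$
|\langle\Psi_k^\pm|F|\Psi_k^\pm\rangle-\bar F(\Psi_k^\pm)|\le\sqrt{y_k^\pm}.
$$

Consequently every $y_k^\pm$ is at least $\epsilon^2/4$. Equation (C3) now yields

$$
\Delta\le\frac{16d^2J\delta^2}{\epsilon^2}=\frac{4\pi^2d^2J}{\epsilon^2(2L+1)^2}<\frac{\pi^2d^2J}{\epsilon^2L^2},
$$

a contradiction. ∎

## References

[1] D. Aharonov, W. van Dam, J. Kempe, Z. Landau, S. Lloyd, and O. Regev, SIAM J. Comput. **37**, 166 (2007).

[2] R. P. Feynman, Found. Phys. **16**, 507 (1986).

[3] A. Ganti and R. D. Somma, *On the gap of Hamiltonians for the adiabatic simulation of quantum circuits*, arXiv:1307.4993.

[4] J. Bausch and E. Crosson, *Analysis and limitations of modified circuit-to-Hamiltonian constructions*, Quantum **2**, 94 (2018).

[5] E. Crosson and J. Bowen, *Quantum ground state isoperimetric inequalities for the energy spectrum of local Hamiltonians*, arXiv:1703.10133.

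[6] C. E. González-Guillén and T. S. Cubitt, *History-state Hamiltonians are critical*, arXiv:1810.06528.

[7] A. Mizel, *On fixed-gap adiabatic quantum computation*, arXiv:1002.0846.

[8] A. Anshu, N. P. Breuckmann, and Q. T. Nguyen, *Circuit-to-Hamiltonian from tensor networks and fault tolerance*, arXiv:2309.16475.

[9] H.-T. Chiang, G. Xu, and R. D. Somma, *Improved bounds for eigenpath traversal*, arXiv:1311.7073.

[10] M. Han and S. Choi, *Bounds on adiabatic path geometry from the width class of the gap profile*, arXiv:2609.39286.

[11] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).

[12] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[13] L. Caha, Z. Landau, and D. Nagaj, *The Feynman-Kitaev computer's clock: bias, gaps, idling and pulse tuning*, arXiv:1712.07395.

[14] R. F. Werner, Phys. Rev. A **58**, 1827 (1998); M. Keyl and R. F. Werner, *Optimal cloning of pure states, judging single clones*, arXiv:quant-ph/9807010, Sec. II.

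[15] A. Mizel, *Mimicking time evolution within a quantum ground state: ground-state quantum computation, cloning, and teleportation*, arXiv:quant-ph/0312083.

[16] M. Boyer, G. Brassard, P. Høyer, and A. Tapp, Fortschr. Phys. **46**, 493 (1998).

[17] D. Aharonov, D. Gottesman, S. Irani, and J. Kempe, Commun. Math. Phys. **287**, 41 (2009).

[18] N. P. Breuckmann and B. M. Terhal, *Space-time circuit-to-Hamiltonian construction and its applications*, arXiv:1311.6101.

[19] A. M. Childs, E. Deotto, E. Farhi, J. Goldstone, S. Gutmann, and A. J. Landahl, Phys. Rev. A **66**, 032314 (2002).

[20] R. D. Somma and S. Boixo, *Spectral gap amplification*, arXiv:1110.2494.

[21] T. Kuwahara, *The Rényi area law conjecture is false below α = 1 in high dimensions*, arXiv:2610.15199.

[22] A. Ambainis, J. Comput. Syst. Sci. **64**, 750 (2002).

[23] Y. Filmus, H. Hatami, N. Keller, and N. Lifshitz, Israel J. Math. **214**, 167 (2016).
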